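\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The $S^1\times S^2$ HOMFLY-PT invariant as a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lavrov and Rutherford proved that the Gilmer--Zhong HOMFLY-PT invariant of links in $S^1\times S^2$ sends each element of Turaev's basis to its $2$-graded ruling polynomial. We give a short proof. A link cut open along a sphere acts on the skein module of the $3$-ball, and the invariant is the trace of this action. In the basis of negative permutation braids, the nonzero terms of the trace are the normal rulings. The existence and uniqueness of the invariant, and the fact that it is a Laurent polynomial, are proved along the way.
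\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of the formula of Lavrov and Rutherford \cite{LR} for the HOMFLY-PT invariant of links in $S^1\times S^2$. We fix some notation before stating it. All links and tangles are oriented and framed, and the empty link is allowed. We put $\Lambda=\Z[a^{\pm1},z^{\pm1}]$ and regard it as a subring of $\Q(a,s)$ by setting $z=s-s^{-1}$.

\begin{definition}
The \emph{HOMFLY-PT skein module} $S(M)$ of an oriented $3$-manifold $M$ is the $\Lambda$-module generated by isotopy classes of links in $M$, subject to the following relations, each of which takes place in a ball:
\begin{itemize}
\item[(i)] $L_+-L_-=zL_0$, where $L_+$, $L_-$, $L_0$ contain a positive crossing, a negative crossing, and their oriented smoothing;
\item[(ii)] adding a positive (negative) curl multiplies a link by $a$ (by $a^{-1}$);
\item[(iii)] adding a split $0$-framed unknot multiplies a link by $(a-a^{-1})/z$.
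\end{itemize}
\end{definition}

The invariant in question is due to Gilmer and Zhong.

\begin{theorem}[\cite{GZ}]\label{thm:GZ}
There is exactly one $\Q(a,s)$-valued isotopy invariant $f$ of links in $S^1\times S^2$ that satisfies {\rm (i)--(iii)} and has $f(\emptyset)=1$.
\end{theorem}

Let $F:S(S^1\times D^2)\to\Q(a,s)$ be the linear map obtained from $f$ and the inclusion $S^1\times D^2\subset S^1\times S^2$. Turaev \cite{Tu1} found a basis of $S(S^1\times D^2)$ consisting of links $A_\lambda A_{-\mu}$, where $\lambda$ and $\mu$ are partitions. Their diagrams are also fronts of Legendrian links, so they have $2$-graded ruling polynomials $R^2$ in the sense of \cite{ChP}. The main theorem of \cite{LR} is the following.

\begin{theorem}[\cite{LR}]\label{thm:main}
For all partitions $\lambda$ and $\mu$,
\[
F(A_\lambda A_{-\mu})=R^2_{A_\lambda A_{-\mu}}(z).
\]
\end{theorem}

Two proofs appear in \cite{LR}. Both pass through the Hadji--Morton eigenbasis of $S(S^1\times D^2)$ \cite{HM}. Both also use Rutherford's theorem \cite{Ru} that these ruling polynomials compute the standard inner product on symmetric functions. The first proof adds the relation between rulings and the HOMFLY-PT polynomial of arbitrary Legendrian solid torus links, and a Vandermonde argument. The second adds Koike's identities for universal characters \cite{Ko}.

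The proof below needs none of these results. We observe that $f(L)$ is the trace of the operator by which $L$, cut open along a sphere, acts on the skein module of a ball. A positive crossing acts on a negative permutation braid by a rule with at most two terms, and this rule is the normality condition for rulings. Expanding the trace gives Theorem \ref{thm:main}. Beyond standard facts about braids and isotopies, the only input is the classical basis theorem for the skein module of a ball. In particular we also reprove Theorem \ref{thm:GZ}, so that no part of the work is left to \cite{GZ}.

The ideas have precedents. That an invariant of $S^1\times\Sigma$ should be a trace on a space attached to $\Sigma$ is a basic principle of topological quantum field theory \cite{At,W}. For the Jones polynomial in $S^1\times S^2$ it underlies the work of Rozansky \cite{Ro}. K\'alm\'an \cite{Ka} noticed that the coefficients of a positive braid in the basis of negative permutation braids are ruling polynomials of links in $\R^3$, and Lemma \ref{lem:crossing} can be read as a one-crossing form of his observation. Ruling polynomials of tangles and their composition law are treated in \cite{Su}. The contribution here is to combine these ideas into a proof of Theorem \ref{thm:main}.

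Sections 2 and 3 recall what we need about skein modules and about rulings. Section 4 constructs the trace and proves Theorem \ref{thm:main}. Section 5 supplies a short proof of the uniqueness in Theorem \ref{thm:GZ}.

\section{Background on skein modules}

\subsection{Links in the solid torus}
Let $x$ be the coordinate on $S^1=\R/\Z$. We call the spheres $\{x\}\times S^2$ \emph{levels}. Links in $S^1\times D^2$ are drawn in an annulus, with $x$ horizontal and with the blackboard framing. Strands are numbered from the top. The braid generator $\sigma_k$ crosses strands $k$ and $k+1$, and it is a positive crossing when these strands have the same direction.

For $m\ge1$, let $A_m$ be the closure of $\sigma_1\cdots\sigma_{m-1}$ directed to the right, and let $A_{-m}$ be the same diagram directed to the left. The link $A_\lambda A_{-\mu}$ is obtained by stacking $A_{\lambda_1},A_{\lambda_2},\dots,A_{-\mu_1},A_{-\mu_2},\dots$ from top to bottom. It is thus a closed positive braid on $|\lambda|$ strands directed to the right, lying above a closed positive braid on $|\mu|$ strands directed to the left. This is all that we use about it.

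\subsection{A basis for the skein module of the ball}\label{sec:ball}
Let $B$ be a $3$-ball, and let $P\subset\partial B$ be a finite set of framed points, each marked as incoming or outgoing. Write $S(B,P)$ for the $\Lambda$-module generated by tangles with boundary $P$, modulo isotopy rel boundary and (i)--(iii). A \emph{pairing} of $P$ is a matching of the incoming points with the outgoing points. The next theorem is due to Turaev \cite{Tu2} and to Morton and Traczyk \cite{MT}. It is stated in this form in \cite[Theorem 1.2]{B}.

\begin{theorem}[\cite{Tu2,MT}]\label{thm:basis}
For each pairing of $P$ choose a tangle diagram that realizes it, has no closed components and no self-crossings, and in which any two arcs cross at most once. These diagrams form a basis of $S(B,P)$.
\end{theorem}

In particular $S(B,P)$ is free of finite rank. It is zero if $P$ has no pairing, and $S(B,\emptyset)$ has the empty link as a basis.

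\begin{remark}
Theorem \ref{thm:basis} is an easy consequence of the existence of the HOMFLY-PT polynomial in $S^3$. The diagrams span by the usual reduction to descending diagrams. For independence, glue each of them to the mirror image of each other and form the matrix of HOMFLY-PT polynomials. If we put $a=s^q$ and let $s\to1$, a link with $c$ components contributes $q^c$. The diagonal entries have the most components, so the determinant is nonzero for large $q$.
\end{remark}

We use the following choice of basis. Draw $B$ to the left of a vertical line. Let $P_{n,m}$ consist of $n+m$ points on this line, of which the upper $n$ are outgoing and the lower $m$ are incoming. Pairings exist only when $n=m$.

A \emph{negative permutation braid} is a braid in which all crossings are negative and any two strings cross at most once. There is exactly one for each permutation, up to isotopy. Given a pairing $\rho$ of $P_{n,n}$, let $e_\rho$ be the negative permutation braid, bent into the shape of the letter C, that runs from the lower points to the upper points and realizes $\rho$. The $e_\rho$ form a basis of $S(B,P_{n,n})$. Each pair of $\rho$ spans an interval on the vertical line, and \emph{two strings of $e_\rho$ do not cross if and only if their intervals are nested}.

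Suppose that the points $k$ and $k+1$ are both upper or both lower. We say that $\rho$ is \emph{nested at $k$} if the intervals ending at these two points are nested. We write $\rho^k$ for the pairing obtained from $\rho$ by exchanging the two points. Attaching the crossing $\sigma_k$ on the right of a tangle defines an invertible operator on $S(B,P_{n,n})$, which we also call $\sigma_k$.

\begin{lemma}\label{lem:crossing}
We have
\[
\sigma_k e_\rho=\begin{cases} e_{\rho^k}+z\,e_\rho & \text{if $\rho$ is nested at $k$,}\\ e_{\rho^k} & \text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Exactly one of $\rho$ and $\rho^k$ is nested at $k$; say that it is $\rho$. The strings of $e_\rho$ ending at $k$ and $k+1$ do not cross. Attaching a negative crossing between them therefore gives another negative permutation braid, so $\sigma_k^{-1}e_\rho=e_{\rho^k}$. This says that $\sigma_ke_{\rho^k}=e_\rho$, which is the second case. Relation (i) gives $\sigma_k=\sigma_k^{-1}+z$, and the first case follows.
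\end{proof}

\section{Legendrian links and ruling polynomials}\label{sec:rulings}

A Legendrian link in the standard contact solid torus is described by its front, an annular diagram in which the strand of smaller slope passes over at each crossing. The diagram of $A_\lambda A_{-\mu}$ is a front without cusps, and its contact framing is the blackboard framing. We recall the definition of normal rulings \cite{ChP,Fu} only for fronts without cusps. The crossings are assumed to have distinct nonzero $x$-coordinates.

\begin{definition}\label{def:ruling}
A \emph{$2$-graded normal ruling} of a front $L$ without cusps divides the strands, over each interval of $S^1$ between consecutive crossings, into pairs of oppositely directed strands. Two strands that meet at a crossing may not be paired with each other near it. At each crossing one of the following must hold.
\begin{itemize}
\item[(a)] The pairs follow the strands through the crossing.
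\item[(b)] The crossing is a \emph{switch}. This means that the pairs, read by vertical position, are the same on both sides, and that the vertical intervals joining the two crossing strands to their partners are disjoint or nested.
\end{itemize}
The \emph{$2$-graded ruling polynomial} $R^2_L(z)$ is the sum of $z^{\#\text{switches}}$ over all such rulings. The empty front has one ruling.
\end{definition}

Take $L=A_\lambda A_{-\mu}$, with $n=|\lambda|$ and $m=|\mu|$, and let $\sigma_{k_1},\dots,\sigma_{k_r}$ be its crossings from left to right. Oppositely directed pairs join an upper strand to a lower strand, so between crossings a ruling is a pairing of $P_{n,m}$. Crossing strands have the same direction, so they are never paired with each other. The intervals in (b) are never disjoint, since both contain the gap between the two braids. Hence a $2$-graded normal ruling of $L$ is the same thing as a sequence of pairings $\rho_0,\rho_1,\dots,\rho_r=\rho_0$ of $P_{n,m}$ such that, for each $i$,
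\begin{equation}\label{eq:step}
\rho_i=\rho_{i-1}^{k_i},\qquad\text{or}\qquad \rho_i=\rho_{i-1}\ \text{ and $\rho_{i-1}$ is nested at $k_i$}.
\end{equation}
The two alternatives are mutually exclusive, and the second is a switch.

\section{The $S^1\times S^2$ HOMFLY-PT polynomial}

\subsection{Description of the invariant as a trace}
For $x\in\R$, let $B_x$ be the $3$-ball obtained from $(-\infty,x]\times S^2$ by adding a point at $-\infty$. Let $L\subset S^1\times S^2$ be a link, and let $\widetilde L$ be its preimage in $\R\times S^2$. Call $x$ \emph{regular} if $\widetilde L$ is transverse to $\partial B_x$. Almost every $x$ is regular, and for such $x$ we put
\[
V_x=S(B_x,\ \widetilde L\cap\partial B_x).
\]
If $x<y$ are regular, then gluing on the part of $\widetilde L$ over $[x,y]$ defines a linear map $T_{x,y}:V_x\to V_y$. Translation identifies $V_{x+1}$ with $V_x$, which is free of finite rank by Theorem \ref{thm:basis}. We may therefore define
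\[
\tau(L)=\tr\,(T_{x,x+1})\in\Lambda .
\]

\begin{theorem}\label{thm:trace}
The trace $\tau(L)$ does not depend on $x$. It is an isotopy invariant, it satisfies {\rm (i)--(iii)}, and $\tau(\emptyset)=1$. Consequently $f=\tau$.
\end{theorem}

\begin{proof}
If $x<y<x+1$ are regular, then
\[
T_{x,x+1}=T_{y,x+1}\,T_{x,y}\qquad\text{and}\qquad T_{y,y+1}=T_{x,y}\,T_{y,x+1}
\]
have the same trace. So we may cut at any regular level.

Suppose that an isotopy of $L$ is stationary near some level. Cutting at a regular level there, we obtain an isotopy of tangles rel boundary, and $T_{x,x+1}$ does not change. Isotopies of this kind generate all isotopies. Indeed, any isotopy is a finite sequence of small displacements. Using a cut-off function of $x$, a small displacement can be made in two steps, the first stationary near $x=0$ and the second near $x=\frac12$. Thus $\tau$ is an isotopy invariant.

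The ball in which a relation (i)--(iii) takes place can be shrunk by an ambient isotopy until it misses a regular level $x$. The operators $T_{x,x+1}$ of the links involved then satisfy the relation, because it holds in $V_{x+1}$. Hence so do their traces.

For the empty link, $T_{x,x+1}$ is the identity of a free module of rank one, so $\tau(\emptyset)=1$. We have now proved the existence statement of Theorem \ref{thm:GZ}. The uniqueness statement, proved in Section \ref{sec:unique}, gives $f=\tau$.
\end{proof}

Since $\tau$ takes values in $\Lambda$, we recover at once a result that is deduced from Theorem \ref{thm:main} in \cite{LR}.

\begin{corollary}
For every link $L\subset S^1\times S^2$ we have $f(L)\in\Z[a^{\pm1},z^{\pm1}]$.
\end{corollary}

\subsection{Proof of Theorem \ref{thm:main}}
Let $L=A_\lambda A_{-\mu}$, with the notation of Section \ref{sec:rulings}, and cut at $x=0$. Then $V_0=S(B,P_{n,m})$. If $n\neq m$ there are no pairings, so $V_0=0$ and $L$ has no rulings. Both sides of the formula vanish in this case.

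If $n=m$, then $T_{0,1}=\sigma_{k_r}\cdots\sigma_{k_1}$. Write $[\sigma_k]_{\rho',\rho}$ for the coefficient of $e_{\rho'}$ in $\sigma_ke_\rho$. By Theorem \ref{thm:trace},
\[
F(L)=\tr\,(\sigma_{k_r}\cdots\sigma_{k_1})=\sum_{\rho_0,\rho_1,\dots,\rho_r=\rho_0}\ \prod_{i=1}^r\,[\sigma_{k_i}]_{\rho_i,\rho_{i-1}} .
\]
By Lemma \ref{lem:crossing}, the $i$-th factor is $1$ under the first alternative of \eqref{eq:step}, is $z$ under the second, and is $0$ otherwise. The nonzero terms are therefore indexed by the $2$-graded normal rulings of $L$, and each equals $z^{\#\text{switches}}$. Their sum is $R^2_L(z)$. \qed

\subsection{Computation}

\begin{example}
The set $P_{2,2}$ has two pairings, one nested and one not. In the corresponding basis, the upper crossing $\sigma_1$ and the lower crossing $\sigma_3$ both act by
\[
M=\begin{pmatrix} z&1\\ 1&0\end{pmatrix}.
\]
Hence $F(A_2A_{-2})=\tr M^2=2+z^2$ and $F(A_{(1,1)}A_{-2})=\tr M=z$. These are the values used in the worked example of \cite{LR}.
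\end{example}

\begin{remark}
Straightening the letter C identifies $S(B,P_{n,n})$ with the Hecke algebra of the symmetric group $S_n$. Upper crossings then act by multiplication on one side, and lower crossings by multiplication on the other. So, up to normalization, $F(A_\lambda A_{-\mu})$ is the bitrace of the regular representation studied by Halverson, Leduc and Ram \cite{HLR}. Their formula for the bitrace and Rutherford's formula for $R^2_{A_\lambda A_{-\mu}}$ \cite[Theorem 4.2]{Ru} are both sums over the nonnegative integer matrices with row sums $\lambda$ and column sums $\mu$. The proof above explains this agreement.
\end{remark}

\section{The $S^1\times S^2$ HOMFLY-PT polynomial: Uniqueness}\label{sec:unique}

A reader who grants Theorem \ref{thm:GZ} does not need this section. As in \cite{GZ} and \cite{LR}, we compare a handle slide with the operator that carries one strand around the others. Those papers use a basis of eigenvectors for such an operator. The Cayley--Hamilton theorem lets us do without one. It suffices to prove the following, applied to the difference of two invariants.

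\begin{proposition}
Let $g$ be a $\Q(a,s)$-valued isotopy invariant of links in $S^1\times S^2$ that satisfies {\rm (i)--(iii)}. If $g(\emptyset)=0$, then $g=0$.
\end{proposition}

\begin{proof}
Let $L$ meet some level transversely in $N$ points. We show that $g(L)=0$ by induction on $N$. If $N=0$, then $L$ lies in a ball by general position, and it is a multiple of the empty link by Theorem \ref{thm:basis}.

Let $N>0$. After an isotopy, $L$ consists near this level of $N$ horizontal strands in $S^1\times D^2$. We may arrange that the top $n\ge1$ strands have one direction and that the others, if there are any, have the opposite direction. For a braid $b$ compatible with these directions, let $L(b)$ be the link obtained by inserting $b$ there. Put
\[
J_k=\sigma_1\cdots\sigma_{k-1}\,\sigma_{k-1}\cdots\sigma_1 ,
\]
the pure braid in which the top strand travels once around strands $2,\dots,k$.

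Slide the top strand across the disk that complements $D^2$ in the level sphere; this is Move A of \cite{LR}. The effect is a band sum with a blackboard-framed meridian that encircles all $N$ strands. The two crossings of the meridian with the top strand become two positive curls, and its other crossings form $J_N$. Therefore
\begin{equation}\label{eq:slide}
g(L(b))=a^2\,g(L(J_Nb)).
\end{equation}

Next, changing a crossing of the inserted braid between oppositely directed strands does not affect $g$. Indeed, the oriented smoothing of such a crossing turns both strands back. The smoothed link meets the level through the crossing in only $N-2$ points, so $g$ vanishes on it by induction. Changes of this kind unlink the top strand of $J_N$ from the last $N-n$ strands, which turns $J_N$ into $J_n$. So \eqref{eq:slide} holds with $J_n$ in place of $J_N$, and iterating gives
\begin{equation}\label{eq:power}
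g(L(J_n^{\,j}))=a^{-2j}g(L)\qquad\text{for all } j\ge0.
\end{equation}

By Lemma \ref{lem:crossing}, $J_n$ acts on $S(B,P_{n,n})$ by a matrix with entries in $\Z[z]$. Let $\chi(X)=\sum_jc_jX^j$, with $c_j\in\Z[z]$, be its characteristic polynomial. The Cayley--Hamilton theorem, applied to the trivial braid in $S(B,P_{n,n})$, gives the relation $\sum_jc_jJ_n^{\,j}=0$ among $n$-string tangles modulo (i)--(iii). This holds for either common direction of the strings, since the skein relations are unchanged when all orientations are reversed. Inserting the relation in the top $n$ strands of $L$ and using \eqref{eq:power}, we obtain
\[
\chi(a^{-2})\,g(L)=0 .
\]
The polynomial $\chi$ is monic and its coefficients do not involve $a$. So $\chi(a^{-2})\neq0$, and hence $g(L)=0$.
\end{proof}

\begin{thebibliography}{HLR}

\bibitem[At]{At} M. Atiyah, \emph{Topological quantum field theories}, Publ. Math. Inst. Hautes \'Etudes Sci. 68 (1988), 175--186.

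\bibitem[B]{B} J. Brundan, \emph{Representations of the oriented skein category}, arXiv:1712.08953.

\bibitem[ChP]{ChP} Yu. Chekanov and P. Pushkar, \emph{Combinatorics of fronts of Legendrian links, and Arnold's 4-conjectures}, Russian Math. Surveys 60 (2005), 95--149.

\bibitem[Fu]{Fu} D. Fuchs, \emph{Chekanov--Eliashberg invariant of Legendrian knots: existence of augmentations}, J. Geom. Phys. 47 (2003), 43--65.

\bibitem[GZ]{GZ} P. Gilmer and J. Zhong, \emph{On the Homflypt skein module of $S^1\times S^2$}, Math. Z. 237 (2001), 769--814; arXiv:math/0007125.

\bibitem[HM]{HM} R. Hadji and H. Morton, \emph{A basis for the full Homfly skein of the annulus}, Math. Proc. Cambridge Philos. Soc. 141 (2006), 81--100.

\bibitem[HLR]{HLR} T. Halverson, R. Leduc and A. Ram, \emph{Iwahori--Hecke algebras of type A, bitraces and symmetric functions}, Internat. Math. Res. Notices (1997), no. 9, 401--416.

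\bibitem[Ka]{Ka} T. K\'alm\'an, \emph{Inner products on the Hecke algebra of the braid group}, arXiv:0906.5555.

\bibitem[Ko]{Ko} K. Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. 74 (1989), 57--86.

\bibitem[LR]{LR} M. Lavrov and D. Rutherford, \emph{On the $S^1\times S^2$ HOMFLY-PT invariant and Legendrian links}, arXiv:1206.5437.

\bibitem[MT]{MT} H. Morton and P. Traczyk, \emph{Knots and algebras}, in: Contribuciones matem\'aticas en homenaje al profesor D. Antonio Plans Sanz de Bremond, Univ. Zaragoza, 1990, 201--219.

\bibitem[Ro]{Ro} L. Rozansky, \emph{A categorification of the stable $SU(2)$ Witten--Reshetikhin--Turaev invariant of links in $S^2\times S^1$}, arXiv:1011.1958.

\bibitem[Ru]{Ru} D. Rutherford, \emph{HOMFLY-PT polynomial and normal rulings of Legendrian solid torus links}, arXiv:1006.3285.

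\bibitem[Su]{Su} T. Su, \emph{Ruling polynomials and augmentations for Legendrian tangles}, arXiv:1707.04948.

\bibitem[Tu1]{Tu1} V. Turaev, \emph{The Conway and Kauffman modules of a solid torus}, Zap. Nauchn. Sem. LOMI 167 (1988), 79--89.

\bibitem[Tu2]{Tu2} V. Turaev, \emph{Operator invariants of tangles, and $R$-matrices}, Math. USSR-Izv. 35 (1990), 411--444.

\bibitem[W]{W} E. Witten, \emph{Quantum field theory and the Jones polynomial}, Comm. Math. Phys. 121 (1989), 351--399.

\end{thebibliography}

\end{document}
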